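\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\jump}[1]{[\![#1]\!]}

\begin{document}

\title[Regularity of the Stefan interface via an a priori estimate]
{Regularity of the interface in a thermodynamically consistent Stefan problem via an a priori estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pr\"uss, Shao and Simonett that the interface in a two-phase Stefan problem with surface tension is $C^k$, or real analytic, jointly in time and space. The proof combines one explicit family of reparameterizations with an a priori estimate for variations supported in a short time interval. The linearized problem is never solved.
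\end{abstract}
\maketitle

\section{\bf Introduction}

The aim of this note is to give a short proof of the regularity theorem of J.~Pr\"uss, Y.~Shao and G.~Simonett \cite{PSS} for the thermodynamically consistent Stefan problem with surface tension. We keep all of their hypotheses. In particular, we treat the problem with and without kinetic undercooling, and every order of smoothness $k\in\N\cup\{\infty,\omega\}$, where $C^\omega$ means real analytic.

Like theirs, our proof is a version of the parameter trick of K.~Masuda \cite{Mas} and S.B.~Angenent \cite{Ang}: a solution is smooth if its translates depend smoothly on the translation. J.~Escher, J.~Pr\"uss and G.~Simonett \cite{EPSb} localized the translations by cut-off functions, and Y.~Shao \cite{Shao} carried this over to manifolds. J.~Escher and G.~Prokert \cite{EP} used global flows of analytic vector fields instead. Invariance under reparameterization was exploited for moving domains by G.~Prokert \cite{Pro}.

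The closest earlier work is \cite{PSS} itself, together with the more compact treatment along the same lines in \cite[Chapter~9]{PS}. These proofs apply the implicit function theorem, so they need the linearization at the solution to be invertible. In \cite{PSS} this takes the maximal regularity theory of the linear Stefan problem, compatibility conditions, a separate regularity proof for an auxiliary solution carrying the initial data, and estimates that are uniform in the length of the time interval. It also takes a calculus for differential operators conjugated by localized translations.

Two observations let us omit these steps. First, the translated solutions are already known to exist, and their smooth dependence on the parameters follows from a \emph{lower bound} for the linearization (Lemma~\ref{lem:implicit}). Since they differ from the given solution only near one instant, this bound is needed only for variations with short temporal support. Such variations have no initial data, and all lower order terms are small on them. Second, there is a global family of reparameterizations, built from the metric projection, whose effect on the Hanzawa transformation is given by a closed formula. No operator has to be conjugated.

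We now describe the model, which is taken from \cite{PSZ}. For its classical counterpart with an interface given as a graph, analyticity was proved in \cite{EPSa}; the wider literature is surveyed in \cite{PSS}. Let $\Omega\subset\R^{m+1}$, $m\ge1$, be a bounded $C^2$-domain. A closed compact hypersurface $\Gamma(t)=\partial\Omega_1(t)\subset\Omega$ splits it into two phases $\Omega_1(t)$ and $\Omega_2(t)$. Write $\nu_\Gamma$ for the outer normal of $\Omega_1(t)$, $V$ for the normal velocity, $\cH=-\frac1m\operatorname{div}_\Gamma\nu_\Gamma$ for the mean curvature, and $\jump{v}=v_2-v_1$ for jumps. The absolute temperature $\theta$ and the interface satisfy
\begin{equation}\label{stefan}
\left\{\begin{aligned}
\kappa(\theta)\partial_t\theta-\operatorname{div}(d(\theta)\nabla\theta)&=0&&\text{in }\Omega\setminus\Gamma(t),\\
\partial_{\nu_\Omega}\theta&=0&&\text{on }\partial\Omega,\\
\jump{\theta}&=0&&\text{on }\Gamma(t),\\
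\jump{\psi(\theta)}+\sigma\cH&=\gamma(\theta)V&&\text{on }\Gamma(t),\\
\jump{d(\theta)\partial_{\nu_\Gamma}\theta}&=(l(\theta)-\gamma(\theta)V)V&&\text{on }\Gamma(t),\\
\theta(0)=\theta_0,\quad\Gamma(0)&=\Gamma_0.
\end{aligned}\right.
\end{equation}
The free energy $\psi=\psi_i$, the conductivity $d=d_i$ and the heat capacity $\kappa_i(\theta)=-\theta\psi_i''(\theta)$ depend on the phase. The latent heat is $l(\theta)=\theta\jump{\psi'(\theta)}$, the constant $\sigma$ is the surface tension, and $\gamma$ is the coefficient of kinetic undercooling. Our standing assumptions are
\begin{equation}\label{coeff}
\begin{gathered}
p>m+3,\quad\sigma>0,\quad\psi_i\in C^{k+3}(0,\infty),\quad d_i,\gamma\in C^{k+2}(0,\infty),\\
\kappa_i>0,\quad d_i>0,\quad\text{and either }\gamma\equiv0\text{ or }\gamma>0\text{ on }(0,\infty).
\end{gathered}
\end{equation}
The initial data are required to satisfy
\begin{equation}\label{data}
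\theta_0\in W^{2-2/p}_p(\Omega\setminus\Gamma_0)\cap C(\bar\Omega),\quad\theta_0>0,\quad\partial_{\nu_\Omega}\theta_0=0,\quad\Gamma_0\in W^{4-3/p}_p.
\end{equation}
The following are Theorems~1.1 and 1.2 of \cite{PSS}.

\begin{theorem}[$\gamma\equiv0$]\label{thm:0}
Assume \eqref{coeff} with $\gamma\equiv0$, and \eqref{data}. Suppose that on $\Gamma_0$
\[
\jump{\psi(\theta_0)}+\sigma\cH(\Gamma_0)=0,\quad
\jump{d(\theta_0)\partial_{\nu_{\Gamma_0}}\theta_0}\in W^{2-6/p}_p(\Gamma_0),\quad l(\theta_0)\ne0.
\]
Then \eqref{stefan} has a unique $L_p$-solution on $[0,T]$ for some $T>0$, and
\[
\cM:=\bigcup_{0<t<T}\{t\}\times\Gamma(t)
\]
is a $C^k$-submanifold of $\R^{m+2}$. Every $\Gamma(t)$ with $0<t<T$ is of class $C^k$.
\end{theorem}

\begin{theorem}[$\gamma>0$]\label{thm:+}
Assume \eqref{coeff} with $\gamma>0$, and \eqref{data}. Suppose that on $\Gamma_0$
\[
\big(\jump{\psi(\theta_0)}+\sigma\cH(\Gamma_0)\big)\big(l(\theta_0)-\jump{\psi(\theta_0)}-\sigma\cH(\Gamma_0)\big)
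=\gamma(\theta_0)\jump{d(\theta_0)\partial_{\nu_{\Gamma_0}}\theta_0}.
\]
Then the conclusions of Theorem~\ref{thm:0} hold.
\end{theorem}

\begin{remark}
Existence and uniqueness were proved in \cite{PSZ}, and we quote them from there, as \cite{PSS} does. Our proof of regularity uses no result of \cite{PSS} and no theorem on the linearized Stefan problem. It relies on standard properties of Sobolev spaces, the $L_p$-theory of scalar parabolic equations, and the Marcinkiewicz multiplier theorem; see Section~\ref{sec:spaces}.
\end{remark}

\textbf{Notations:} We put $J=[0,T]$ and $\sigma_0=\sigma/m$. The letter $C$ denotes positive constants that may change from line to line.

\section{\bf Solutions on a fixed domain}

\subsection{\bf The notion of solution}
Let $\Sigma\subset\Omega$ be a closed real analytic hypersurface, enclosing $\Omega_1$, and let $\Omega_2=\Omega\setminus\bar\Omega_1$. Let $\rho$ be the signed distance to $\Sigma$, negative in $\Omega_1$. On a tubular neighborhood $\T=\{|\rho|<\rho_0\}$ with closure in $\Omega$, the function $\rho$, the normal field $\nu=\nabla\rho$ and the metric projection $\Pi$ onto $\Sigma$ are analytic. They satisfy $x=\Pi x+\rho(x)\nu(x)$ and $\nu\circ\Pi=\nu$. Fix $\zeta\in C_c^\infty(-\rho_0,\rho_0)$ with $\zeta=1$ near $0$. The Hanzawa transformation \cite{Han} of a function $h$ on $J\times\Sigma$ is
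\[
\Xi_h(t,x)=x+\zeta(\rho(x))\,h(t,\Pi x)\,\nu(x),
\]
extended by the identity outside $\T$. We use the spaces
\begin{align*}
\W(U)&=H^1_p(J;L_p(U))\cap L_p(J;H^2_p(U)),\qquad \F_1=L_p(J\times\Omega),\\
\F_2&=W^{1-1/2p}_p(J;L_p(\Sigma))\cap L_p(J;W^{2-1/p}_p(\Sigma)),\\
\F_3&=W^{1/2-1/2p}_p(J;L_p(\Sigma))\cap L_p(J;W^{1-1/p}_p(\Sigma)),\\
\E_1&=\{u\in\W(\Omega\setminus\Sigma):\jump{u}=0,\ \partial_{\nu_\Omega}u=0\},\\
\E_2&=\{h:\ h,\nabla_\Sigma h,\nabla^2_\Sigma h\in\F_2,\ \partial_th\in\F_*\},
\end{align*}
with their natural norms. Here $\F_*=\F_3$ if $\gamma\equiv0$, and $\F_*=\F_2$ if $\gamma>0$. Put $\E=\E_1\times\E_2$ and $\F=\F_1\times\F_2\times\F_3$.

An \emph{$L_p$-solution} in the sense of \cite{PSZ,PSS} is a solution of \eqref{stefan} of the form $\Gamma(t)=\Xi_h(t,\Sigma)$, $\theta(t,\Xi_h(t,x))=u(t,x)$, for some $\Sigma$ as above. Here $0<u\in\E_1$, each $\Xi_h(t,\cdot)$ is a diffeomorphism of $\bar\Omega$, and $h$ belongs to $L_p(J;W^{4-1/p}_p(\Sigma))$ and to
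\[
\begin{cases}
W^{3/2-1/2p}_p(J;L_p(\Sigma))\cap W^{1-1/2p}_p(J;H^2_p(\Sigma)),&\gamma\equiv0,\\
W^{2-1/2p}_p(J;L_p(\Sigma)),&\gamma>0.
\end{cases}
\]
The mixed derivative embeddings \cite[Section~3]{MS} give $h\in\E_2$, which is all we shall use.

By \cite[Theorems~3.1, 3.2]{PSZ}, the hypotheses of Theorem~\ref{thm:0} or \ref{thm:+} yield a unique $L_p$-solution for small $T>0$; for this, $\psi_i,\gamma\in C^3$ and $d_i\in C^2$ suffice. If $\gamma\equiv0$, the condition $l(\theta)\neq0$ persists for a short time by continuity. Both theorems are therefore reduced to the next one, in which $T$ need not be small.

\begin{theorem}\label{thm:reg}
Assume \eqref{coeff}, and let $\hat z=(\hat u,\hat h)\in\E$ represent an $L_p$-solution on $J$. If $\gamma\equiv0$, assume that $l(\hat u)\ne0$ on $(0,T)\times\Sigma$. Then $\hat h\in C^k((0,T)\times\Sigma)$.
\end{theorem}

Indeed, $\cM$ is the zero set of $\rho(x)-\hat h(t,\Pi x)$ in $(0,T)\times\T$, and the derivative of this function in the direction $\nu$ equals $1$.

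\subsection{\bf Function spaces and classical estimates}\label{sec:spaces}
We take the following facts from the literature. The symbols $\W,\F_j,\E$ also denote the corresponding spaces in the flat case, where $J=\R$ and $\Sigma=\R^m\times\{0\}$.

\begin{itemize}
\item[(C1)] The traces $v\mapsto v|_\Sigma$ and $v\mapsto\nabla v|_\Sigma$ are bounded from $\W(\Omega_i)$ to $\F_2$ and $\F_3^{m+1}$. The map $v\mapsto(v,\partial_\nu v)|_\Sigma\in\F_2\times\F_3$ has a bounded linear right inverse. Since $p>m+3$, both $v$ and $\nabla v$ are H\"older continuous on $J\times\bar\Omega_i$, with norms at most $C\|v\|_\W$. See \cite[Section~II.3]{LSU} and \cite[Chapter~VIII]{Ama}.

\item[(C2)] Let $\kappa,d>0$ be constants. On $\R\times\R^{m+1}_+$ the operator $\kappa(\partial_t+1)-d\Delta$, paired with the Dirichlet trace, is an isomorphism from $\W$ onto $L_p\times\F_2$. Paired with the Neumann trace, it is an isomorphism onto $L_p\times\F_3$. See \cite[Section~6.2]{PS} for $t>0$ with zero initial data; the case $t\in\R$ follows by translation and density.

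\item[(C3)] Let $A$ be a continuous, symmetric, positive definite matrix field on $J\times\bar\Omega_i$, and let $B$ be a bounded vector field. Then
\[
\|v\|_{\W(\Omega_i)}\le C\|\partial_tv-A:\nabla^2v-B\cdot\nabla v\|_{L_p}
\]
for all $v\in\W(\Omega_i)$ with $v(0)=0$ and zero normal derivative on $\partial\Omega_i$. See \cite[Theorem~2.1]{DHP}.

\item[(C4)] A smooth function $M$ on $\R^n$ is a Fourier multiplier of $L_p(\R^n)$ if $\xi^\alpha\partial^\alpha M$ is bounded for every $\alpha\in\{0,1\}^n$. This is the Marcinkiewicz theorem \cite[Section~IV.6]{Ste}.
\end{itemize}

By (C1), elements of $\F_3$ are H\"older continuous, and $g,\nabla_\Sigma g\in\F_3$ whenever $g\in\F_2$. The next lemma is also standard; we prove it to keep track of the number of derivatives. Put $|g|_2=\|g\|_\infty+\|\nabla_\Sigma g\|_\infty$ and $|g|_3=\|g\|_\infty$.

\begin{lem}\label{lem:alg}
Let $j\in\{2,3\}$.
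\begin{itemize}
\item[(a)] $\|fg\|_{\F_j}\le C(\|f\|_\infty\|g\|_{\F_j}+\|f\|_{\F_j}|g|_j)$. In particular, $\F_j$ is a Banach algebra.
\item[(b)] Let $O\subset\R^n$ be open and $f\in C^{k+2}(O)$. Then $g\mapsto f(g)$ is a $C^k$-map from the open set of $O$-valued elements of $\F_j^n$ into $\F_j$. For continuous functions on a compact set in place of $\F_j$, it suffices that $f\in C^k(O)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) A Slobodeckii seminorm of order less than one, in $t$ or in $x$, satisfies $[fg]\le\|f\|_\infty[g]+[f]\|g\|_\infty$. This settles $j=3$ and the temporal part of $j=2$. For the spatial part, apply it to $f\nabla_\Sigma g$ and $g\nabla_\Sigma f$, and use $[g]\le C|g|_2$ and $\|\nabla_\Sigma f\|_\infty\le C\|f\|_{\F_2}$.

(b) Let first $k$ be finite, and allow $k=0$. The claim is local, so we may assume that $f$ has compact support. We use the identity
\begin{equation}\label{mean}
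f(g+e)-f(g)=\int_0^1f'(g+se)\,ds\cdot e .
\end{equation}
Let $f\in C^2$. By the chain rule and (C1), $v\mapsto f(v)$ is continuous on $\W(\Omega_1)$. Extending and taking traces, we get continuity on $\F_2$. Since $f'$ is Lipschitz, $g\mapsto f'(g)$ is bounded on bounded subsets of $\F_3^n$, so \eqref{mean} gives continuity on $\F_3$. This proves the case $k=0$, which is obvious for continuous functions.

If $g\mapsto f'(g)$ is continuous, \eqref{mean} shows that $g\mapsto f(g)$ is $C^1$ with derivative $e\mapsto f'(g)\cdot e$. Induction gives all $k\le\infty$. If $k=\omega$, extend $f$ holomorphically. The same argument shows that the induced map on complex valued functions is complex differentiable, hence analytic.
\end{proof}

\section{\bf A family of reparameterizations}

From now on $\hat z$ is as in Theorem~\ref{thm:reg}, and $t_0\in(0,T)$ is fixed. For $0<\delta<\frac12\min\{t_0,T-t_0\}$, let
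\[
\E^\delta=\{w\in\E:\ w(t)=0\text{ for }|t-t_0|\ge\delta\}.
\]
This is a closed subspace of $\E$. Extending its elements by zero to $t\in\R$ changes their norms by at most a factor independent of $\delta$.

\subsection{\bf The parameter-dependent problem}
Choose $\varsigma\in C_c^\infty(t_0-\delta,t_0+\delta)$ with $\varsigma(t_0)=1$, and $\chi\in C_c^\infty(\T)$ with $\chi=1$ on the support of $\zeta\circ\rho$. For small $\mu=(\mu_0,\mu')\in\R\times\R^{m+1}$ and $x\in\T$, put $x_\mu=\Pi x+\varsigma(t)\chi(x)\mu'$ and
\begin{equation}\label{phi}
\begin{aligned}
\phi_\mu(t,x)&=\Pi x_\mu+\rho(x)\,\nu(x_\mu),\\
X_{\mu,h}(t,x)&=\phi_\mu(t,x)+\zeta(\rho(x))\,h(t,\Pi x)\,\nu(x_\mu).
\end{aligned}
\end{equation}
Both maps equal $x$ where $\chi=0$, and we extend them by the identity to $\bar\Omega$. Finally, let
\[
\Phi_\mu(t,x)=\big(t+\mu_0\varsigma(t),\,\phi_\mu(t,x)\big),\qquad z_\mu=(u_\mu,h_\mu)=(\hat u\circ\Phi_\mu,\ \hat h\circ\Phi_\mu).
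\]
For small $\mu$, the map $\Phi_\mu$ is a smooth, $C^1$-small, compactly supported perturbation of the identity, hence a diffeomorphism of $J\times\bar\Omega$. Since $\rho\circ\phi_\mu=\rho$ on $\T$, it preserves $J\times\Sigma$ and $J\times\Omega_i$. Where $\chi=1$ we have $\Pi\phi_\mu(t,x)=\phi_\mu(t,\Pi x)$, and therefore
\begin{equation}\label{key}
\Xi_{\hat h}\circ\Phi_\mu=X_{\mu,h_\mu}.
\end{equation}

We now write \eqref{stefan} in the coordinates $X=X_{\mu,h}$. With $DX$ the spatial Jacobian, put
\[
\nabla_X=(DX)^{-\mathsf T}\nabla,\qquad D_t=\frac{\partial_t}{1+\mu_0\varsigma'},\qquad
\n=\frac{\nabla_X\rho}{|\nabla_X\rho|},\qquad V=\n\cdot D_tX .
\]
For $z=(u,h)$, define $N(\mu,z)=(N_1,N_2,N_3)$ by
\begin{equation}\label{N}
\begin{aligned}
N_1&=\kappa(u)(D_tu-D_tX\cdot\nabla_Xu)-\nabla_X\cdot(d(u)\nabla_Xu)&&\text{in }\Omega\setminus\Sigma,\\
N_2&=\jump{\psi(u)}-\sigma_0\nabla_X\cdot\n-\gamma(u)V&&\text{on }\Sigma,\\
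N_3&=(l(u)-\gamma(u)V)V-\jump{d(u)\,\n\cdot\nabla_Xu}&&\text{on }\Sigma.
\end{aligned}
\end{equation}

\begin{prop}\label{prop:family}
\mbox{}
\begin{itemize}
\item[(a)] $N$ is a $C^k$-map from a neighborhood of $(0,\hat z)$ in $\R^{m+2}\times\E$ into $\F$.
\item[(b)] For small $\mu$, the map $\mu\mapsto z_\mu-\hat z$ is continuous with values in $\E^\delta$.
\item[(c)] $N(\mu,z_\mu)=0$ for small $\mu$.
\end{itemize}
\end{prop}

\begin{proof}
(a) The maps $\Pi$ and $\nu$ extend holomorphically to a complex neighborhood of $\Sigma$. Hence $\phi_\mu$ and $\zeta(\rho)\nu(x_\mu)$ are analytic functions of $\mu$ with values in $C^4(J\times\bar\Omega)$, and so is $(1+\mu_0\varsigma')^{-1}$. Since $X$ is affine in $h$, the quantities $DX$, $D^2X$, $D_tX$ depend analytically on $(\mu,h)$ in $C(J\times\bar\Omega)$. Their restrictions to $\Sigma$ do so in $\F_2$, $\F_2$, $\F_*$, respectively. By Lemma~\ref{lem:alg}, the restrictions of $(DX)^{-1}$, $\n$ and $\nabla_X\cdot\n$ are analytic in $\F_2$, and $V$ is analytic in $\F_*$.

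As $\psi_i,d_i,l,\gamma\in C^{k+2}$, the claim for $N_2$ and $N_3$ now follows from (C1) and Lemma~\ref{lem:alg}. The component $N_1$ is affine in $(\partial_tu,\nabla^2u)\in L_p$. Its coefficients are $C^k$-functions of $u,\nabla u,DX,D^2X,D_tX$ and $\mu_0\varsigma'$, all of which lie in $C(J\times\bar\Omega_i)$. So Lemma~\ref{lem:alg}(b) applies again.

(b) For $f\in L_p$, the map $\mu\mapsto f\circ\Phi_\mu$ is continuous in $L_p$, because continuous functions are dense and the Jacobians of $\Phi_\mu^{-1}$ are uniformly bounded. The time component of $\Phi_\mu$ does not depend on $x$, so the chain rule gives the same statement in $\W(\Omega_i)$. It holds in $\E_1$ because $\phi_\mu$ preserves $\Sigma$ and is the identity near $\partial\Omega$. By (C1), it passes to $\F_2$ by taking traces, and to $\F_3$ by the formula
\[
(\partial_\nu v)\circ\Phi_\mu=(\nu\circ\phi_\mu)\cdot(D\phi_\mu)^{-\mathsf T}\nabla(v\circ\Phi_\mu).
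\]
The chain rule then gives it in $\E_2$. Finally, $\Phi_\mu$ is the identity for $|t-t_0|\ge\delta$.

(c) Let $X=X_{\mu,h_\mu}$ and $\tilde t=t+\mu_0\varsigma(t)$. By \eqref{key}, $X(t,\cdot)$ maps $\Omega_i$ onto $\Omega_i(\tilde t)$, and $u_\mu(t,x)=\theta(\tilde t,X(t,x))$. Thus $\nabla_Xu_\mu$ and $D_tu_\mu-D_tX\cdot\nabla_Xu_\mu$ are the pull-backs of $\nabla\theta$ and $\partial_t\theta$. Moreover, $\n$ is the pull-back of an extension of $\nu_\Gamma$ of unit length. Hence $\nabla_X\cdot\n=-m\cH$ on $\Sigma$, and $V$ is the normal velocity. So $N(\mu,z_\mu)=0$ restates the first, fourth and fifth equations of \eqref{stefan}.
\end{proof}

\subsection{\bf Smoothness of a given implicit function}
The next lemma replaces the implicit function theorem. Its proof uses only difference quotients and Cauchy's method of majorants, and we claim no novelty for it. See \cite{AN} for related results that also dispense with complemented ranges.

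\begin{lem}\label{lem:implicit}
Let $E,F$ be Banach spaces, $B\subset\R^n$ open, and $w:B\to E$ continuous. Let $G$ be an $F$-valued $C^k$-map on a neighborhood of the graph of $w$, with $G(\mu,w(\mu))=0$ on $B$. Suppose that $A(\mu):=\partial_wG(\mu,w(\mu))$ satisfies
\[
\|e\|\le C\|A(\mu)e\|,\qquad e\in E,\ \mu\in B.
\]
Then $w\in C^k(B;E)$.
\end{lem}

\begin{proof}
(i) $k=1$. Put $f_i(\mu)=(\partial_{\mu_i}G)(\mu,w(\mu))$ and $w_s=w(\mu+se_i)-w(\mu)$. Since $w_s\to0$ as $s\to0$,
\[
A(\mu)w_s+sf_i(\mu)=o(|s|+\|w_s\|).
\]
The lower bound gives $w_s=O(s)$, and hence $A(\mu)w_s/s\to-f_i(\mu)$. By the lower bound again, $w_s/s$ is Cauchy. Thus $\partial_iw$ exists, and $A\,\partial_iw+f_i=0$. It is continuous, because
\[
\|\partial_iw(\tilde\mu)-\partial_iw(\mu)\|\le C\|f_i(\tilde\mu)+A(\tilde\mu)\partial_iw(\mu)\|\to0\quad\text{as }\tilde\mu\to\mu.
\]

(ii) $2\le k<\infty$. By induction $w\in C^{k-1}$, so $A$ and $f_i$ are $C^{k-1}$. Apply the case $k-1$ to $\partial_iw$ and the map $(\mu,e)\mapsto A(\mu)e+f_i(\mu)$. This gives $w\in C^k$, and also settles $k=\infty$.

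(iii) $k=\omega$. We know that $w$ is smooth. For a unit vector $\upsilon\in\R^n$, let $c_j$ be the $j$-th Taylor coefficient at $s=0$ of the curve $s\mapsto(\mu+s\upsilon,w(\mu+s\upsilon))$. As $G$ vanishes on this curve,
\[
DG\,c_j=-\sum_{i=2}^j\ \sum_{j_1+\dots+j_i=j}\frac1{i!}D^iG\,[c_{j_1},\dots,c_{j_i}],\qquad j\ge2,
\]
where $j_1,\dots,j_i\ge1$. For $j\ge2$ we have $c_j\in\{0\}\times E$, so $\|c_j\|\le C\|DG\,c_j\|$. By the Cauchy estimates for $G$, there is $K\ge1$, independent of $\upsilon$ and locally uniform in $\mu$, with
\[
\|c_1\|\le K,\qquad\|c_j\|\le\sum_{i=2}^jK^i\sum_{j_1+\dots+j_i=j}\|c_{j_1}\|\cdots\|c_{j_i}\|\quad(j\ge2).
\]
Let $r=1/(8K^3)$ and $S_j=\sum_{i=1}^j\|c_i\|r^i$. Then $S_1\le Kr$. If $S_j\le2Kr$, then $KS_j\le1/(4K)$, and so
\[
S_{j+1}\le Kr+\sum_{i\ge2}(KS_j)^i\le Kr+\frac1{8K^2}=2Kr.
\]
Hence $\|\partial_\upsilon^jw(\mu)\|\le j!\,r^{-j}$ for all $j\ge1$. By polarization and Taylor's formula, $w$ is analytic.
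\end{proof}

\section{\bf Regularity of the interface}

It remains to bound the linearization of $N$ from below on $\E^\delta$.

\subsection{\bf The flat model problem}
We use coordinates $(x,y)\in\R^m\times\R$, with phases $\{y<0\}$ and $\{y>0\}$. In this subsection $\kappa_i,d_i>0$ and $a,b,\gamma$ are real constants such that
\begin{equation}\label{cases}
\text{either}\quad\gamma=0,\ ab>0,\qquad\text{or}\quad\gamma>0,\ b=0.
\end{equation}
With $\lambda=\partial_t+1$, define
\[
P_0(v,\eta)=\big(\kappa\lambda v-d\Delta v,\ \ av+\sigma_0\Delta_x\eta-\gamma\lambda\eta,\ \ b\lambda\eta-\jump{d\,\partial_yv}\big).
\]
As in \cite{EPSa}, we reduce this system to a scalar equation on the interface.

\begin{lem}\label{lem:flat}
$\|(v,\eta)\|_\E\le C\|P_0(v,\eta)\|_\F$ for all $(v,\eta)\in\E$.
\end{lem}

\begin{proof}
Let $(\tau,\xi)$ be dual to $(t,x)$. We identify Fourier multipliers with their symbols, so that $\lambda=1+\mathrm{i}\tau$, and put
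\[
\Lambda_i=(\kappa_i\lambda/d_i+|\xi|^2)^{1/2},\quad\Lambda=d_1\Lambda_1+d_2\Lambda_2,\quad
S=ab\lambda+\Lambda(\sigma_0|\xi|^2+\gamma\lambda).
\]

(i) \emph{The symbols.} Call a smooth function $M(\tau,\xi)$ \emph{regular} if $|\mathcal D^\alpha M|\le C_\alpha|M|$ for all $\alpha$, where $\mathcal D=(\tau\partial_\tau,\xi_1\partial_{\xi_1},\dots,\xi_m\partial_{\xi_m})$. The functions $\lambda$ and $\xi_j$ are regular. Regularity is preserved by products, by reciprocals of functions without zeros, and by square roots of functions with positive real part. It is also preserved by sums whose terms lie, at each point, in a common closed quadrant, since then $\sum|M_j|\le\sqrt2\,|\sum M_j|$.

Now $\lambda$, $\xi_j^2$ and $\Lambda_i$ lie in the first quadrant if $\tau\ge0$, and in the fourth if $\tau\le0$. By \eqref{cases}, $S$ is either such a sum or a product of two such sums. Thus $\Lambda_i,\Lambda,S$ are regular, and $|\Lambda_i|,|\Lambda|$ are comparable to $(|\lambda|+|\xi|^2)^{1/2}$. In particular $1/C\le|\Lambda|\le C(|\lambda|+|\xi|^2)$, and in both cases we obtain
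\[
|\lambda|+|\Lambda|\,(1+|\xi|^2+\gamma|\lambda|)\le C|S|.
\]
Consequently, the functions
\begin{equation}\label{mult}
\Lambda/\Lambda_1,\quad\Lambda_1/\Lambda,\quad\lambda/S,\quad\gamma\lambda\Lambda/S,\quad\xi^\alpha\Lambda/S\quad(|\alpha|\le2)
\end{equation}
are bounded and regular. By (C4) they act boundedly on $L_p$. They commute with translations, so they also act boundedly on $\F_3$, whose norm is built from $L_p$-norms of differences.

(ii) \emph{The estimate.} Let $(f,g,q)=P_0(v,\eta)$ and $v_0=v|_{y=0}$. In phase $i$, the solution of $(\kappa_i\lambda-d_i\Delta)\tilde v=0$ with trace $v_0$ is $\tilde v=e^{-|y|\Lambda_i}v_0$. So $\Lambda_i$ is the Dirichlet-to-Neumann map, which is an isomorphism $\F_2\to\F_3$ by (C2). By \eqref{mult}, $\Lambda$ is one as well. Applying (C2) to $v$ and to $v-\tilde v$, we find
\begin{equation}\label{bulk}
\|v\|_{\E_1}\le C(\|f\|_{\F_1}+\|v_0\|_{\F_2}),\qquad
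\|\Lambda v_0+\jump{d\,\partial_yv}\|_{\F_3}\le C\|f\|_{\F_1}.
\end{equation}
Write $R=\|(f,g,q)\|_\F$. Then $\tilde q:=b\lambda\eta+\Lambda v_0$ satisfies $\|\tilde q\|_{\F_3}\le CR$. Eliminating $v_0$ gives $S\eta=a\tilde q-\Lambda g$, so $\|S\eta\|_{\F_3}\le CR$. By \eqref{mult},
\[
\|\lambda\eta\|_{\F_3}+\gamma\|\Lambda\lambda\eta\|_{\F_3}+\sum_{|\alpha|\le2}\|\Lambda\partial_x^\alpha\eta\|_{\F_3}\le CR,
\]
that is, $\|\eta\|_{\E_2}\le CR$. Finally, $\Lambda v_0=\tilde q-b\lambda\eta$ gives $\|v_0\|_{\F_2}\le CR$, and \eqref{bulk} bounds $v$.
\end{proof}

\subsection{\bf Linearization at the solution}
Let $L=\partial_zN(0,\hat z)$. Since $X_{0,h}=\Xi_h$, this operator does not depend on $\delta$ or $\varsigma$. We say that a linear map from $\E$ to $\F$, acting on $w=(v,\eta)$, is of \emph{lower order} if its $j$-th component is a finite sum of products $c\,g$, where $c\in\F_j$ is fixed and $g$ is an entry of
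\[
\begin{array}{ll}
v,\ \nabla v,\ \text{or }(\partial_t\eta,\eta,\nabla_\Sigma\eta,\nabla_\Sigma^2\eta)\circ\Pi\text{ on }\T,&j=1,\\[2pt]
\eta\text{ or }\nabla_\Sigma\eta,&j=2,\\[2pt]
v|_\Sigma,\ \eta,\ \nabla_\Sigma\eta,\ \text{or, if }\gamma>0,\ \partial_t\eta,&j=3.
\end{array}
\]
Below, $o(1)$ denotes a quantity that tends to $0$ as $\delta\to0$.

\begin{lem}\label{lem:small}
\mbox{}
\begin{itemize}
\item[(a)] Let $j\in\{2,3\}$ and $c\in\F_j$. Then $\|cg\|_{\F_j}\le(C\|c\|_\infty+o(1))\|g\|_{\F_j}$, uniformly for $g\in\F_j$ vanishing for $|t-t_0|\ge\delta$. The constant $C$ does not depend on $c$.
\item[(b)] An operator of lower order has norm $o(1)$ on $\E^\delta$.
\end{itemize}
\end{lem}

\begin{proof}
A function that is $\alpha$-H\"older in $t$ and vanishes for $|t-t_0|\ge\delta$ is bounded by $\delta^\alpha$ times its H\"older constant. Hence $|g|_j\le o(1)\|g\|_{\F_j}$, and (a) follows from Lemma~\ref{lem:alg}(a).

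For (b), let $w\in\E^\delta$ with $\|w\|_\E\le1$. By the same observation, all the functions $g$ listed above are $o(1)$ in the supremum norm. This settles $j=1$. It also gives $\|\eta\|_{\F_2}=o(1)$, since $\eta$, $\partial_t\eta$, $\nabla_\Sigma\eta$ and $\nabla_\Sigma^2\eta$ are uniformly small. The cases $j=2,3$ now follow from the interpolation inequalities
\[
\|\nabla_\Sigma\eta\|_{\F_2}\le\varepsilon\|\nabla_\Sigma^2\eta\|_{\F_2}+C_\varepsilon\|\eta\|_{\F_2},\qquad
\|g\|_{\F_3}\le\varepsilon\|g\|_{\F_2}+C_\varepsilon\|g\|_{L_p},
\]
because the functions listed for $j=3$ are bounded in $\F_2$. The first inequality is the usual one in $W^{2-1/p}_p(\Sigma)$ and $L_p(\Sigma)$, applied to $\eta(t)$ and $\eta(t)-\eta(s)$, respectively.
\end{proof}

\begin{prop}\label{prop:apriori}
There are $\delta>0$ and $C$ such that $\|w\|_\E\le C\|Lw\|_\F$ for all $w\in\E^\delta$.
\end{prop}

\begin{proof}
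(i) \emph{The principal part.} Let $\mu=0$. On $\Sigma$ we have $X=\mathrm{id}+h\nu$ and $(DX)\nu=\nu$. Hence $\beta:=\n\cdot\nu=1/|\nabla_X\rho|>0$ and $V=\beta\,\partial_th$. In local coordinates on $\Sigma$,
\[
-\nabla_X\cdot\n=\mathsf g^{ij}\,\n\cdot\partial_i\partial_jX,\qquad\mathsf g_{ij}=\partial_iX\cdot\partial_jX .
\]
The quantities $DX$, $\n$, $\beta$, $\mathsf g$ involve only $h$ and $\nabla_\Sigma h$. From now on we evaluate them, and $V$, at $h=\hat h$. Differentiating \eqref{N}, we see that $L$ differs by an operator of lower order from
\[
Pw=\begin{pmatrix}
\kappa(\hat u)\partial_tv-d(\hat u)\Delta_Xv\\
av+\beta\sigma_0\Delta_{\mathsf g}\eta-\beta\gamma(\hat u)\partial_t\eta\\
\beta b\,\partial_t\eta-\jump{d(\hat u)\,\n\cdot\nabla_Xv}
\end{pmatrix}.
\]
Here $\Delta_X=\nabla_X\cdot\nabla_X$, $\Delta_{\mathsf g}$ is the Laplace--Beltrami operator of $\mathsf g$, and
\[
a=\jump{\psi'(\hat u)}-\gamma'(\hat u)V,\qquad
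b=\begin{cases}l(\hat u),&\gamma\equiv0,\\0,&\gamma>0.\end{cases}
\]
The choice $b=0$ is allowed for $\gamma>0$ because $\partial_t\eta$ is then of lower order in the third component. For $\gamma\equiv0$ we have $ab=l(\hat u)^2/\hat u>0$. Thus \eqref{cases} holds at every point of $\{t_0\}\times\Sigma$. By Lemma~\ref{lem:alg}, the coefficients in the second and third rows belong to $\F_2$ and $\F_3$, respectively. Those in the first row are continuous on $J\times\bar\Omega_i$.

(ii) \emph{Near a point of $\Sigma$.} Let $x_0\in\Sigma$. Choose smooth coordinates $(x,y)$ centered at $x_0$ in which $\Omega_1$ and $\Omega_2$ are $\{y<0\}$ and $\{y>0\}$. We may assume that the Jacobian of $X(t_0,\cdot)$ in these coordinates is orthogonal at the origin. Indeed, write it as an orthogonal matrix times an upper triangular one with positive diagonal, and apply the latter to the coordinates; this preserves the sign of $y$. At $(t_0,x_0)$ the principal parts of $\Delta_X$, $\Delta_{\mathsf g}$ and $\n\cdot\nabla_X$ are then $\Delta$, $\Delta_x$ and $\partial_y$.

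Form $P_0$ with the values of the coefficients at $(t_0,x_0)$, and let $\beta_0=\beta(t_0,x_0)$. Let $w\in\E^\delta$ be supported in the coordinate ball $U_r$ of small radius $r\ge\delta$. Up to lower order, the $j$-th component of $Pw-P_0(v,\beta_0\eta)$ is a sum of products $c\,g$. Here $g$ is $v$ or a derivative of $v$ or $\eta$, with $\|g\|_{\F_j}\le C\|w\|_\E$, and $c$ is a coefficient of $P$ minus its value at $(t_0,x_0)$.

Multiply $c$ by a smooth cut-off function with values in $[0,1]$ that equals $1$ on $[t_0-r,t_0+r]\times U_r$ and vanishes outside $[t_0-2r,t_0+2r]\times U_{2r}$. This leaves $c\,g$ unchanged. By continuity it makes $\|c\|_\infty\le\varepsilon(r)$, where $\varepsilon(r)\to0$ as $r\to0$. Lemmas~\ref{lem:flat} and \ref{lem:small} now give, for fixed $r$,
\[
\|w\|_\E\le C\|Pw\|_\F+\big(C\varepsilon(r)+o(1)\big)\|w\|_\E,
\]
with $C$ independent of $r$ and $\delta$. Choosing first $r$ and then $\delta$ small, we obtain
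\begin{equation}\label{local}
\|w\|_\E\le C\|Pw\|_\F
\end{equation}
for all $w\in\E^\delta$ supported in $U_r$.

(iii) \emph{Summation.} Cover $\Sigma$ by finitely many such balls. Choose smooth functions $\pi_1,\dots,\pi_n$ of the space variable, supported in them, with sum $1$ near $\Sigma$. Put $\pi_0=1-\sum_{j\ge1}\pi_j$. This function vanishes near $\Sigma$ and equals $1$ near $\partial\Omega$. Hence, for $w\in\E^\delta$, the pair $\pi_0w=(\pi_0v,0)$ satisfies \eqref{local} by (C3). The commutators $[P,\pi_j]$ are of lower order, as is $L-P$. By Lemma~\ref{lem:small}(b),
\[
\|w\|_\E\le\sum_{j=0}^n\|\pi_jw\|_\E\le C\sum_{j=0}^n\|P(\pi_jw)\|_\F\le C\|Lw\|_\F+o(1)\|w\|_\E .
\]
For small $\delta$ the last term can be absorbed.
\end{proof}

\subsection{\bf Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Fix $\delta$ as in Proposition~\ref{prop:apriori}, and then choose $\varsigma$. Put
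\[
G(\mu,w)=N(\mu,\hat z+w)\quad(w\in\E^\delta),\qquad w(\mu)=z_\mu-\hat z.
\]
By Proposition~\ref{prop:family}, $G$ is $C^k$ near $(0,0)$, $w$ is continuous with $w(0)=0$, and $G(\mu,w(\mu))=0$. The operator $\partial_wG(\mu,w(\mu))$ is norm continuous in $\mu$ and equals $L|_{\E^\delta}$ at $\mu=0$. It is therefore uniformly bounded below for small $\mu$. By Lemma~\ref{lem:implicit}, $\mu\mapsto z_\mu\in\E$ is $C^k$ near $0$.

Let $x_0\in\Sigma$. Evaluation at $(t_0,x_0)$ is a bounded linear functional on $\E_2$, so
\[
\mu\mapsto h_\mu(t_0,x_0)=\hat h\big(t_0+\mu_0,\ \Pi(x_0+\mu')\big)
\]
is $C^k$ near $0$. Taking $\mu=(t-t_0,x-x_0)$ with $x\in\Sigma$ shows that $\hat h$ is $C^k$ near $(t_0,x_0)$. This point was arbitrary in $(0,T)\times\Sigma$, so Theorem~\ref{thm:reg} is proved, and with it Theorems~\ref{thm:0} and \ref{thm:+}.
\end{proof}

\begin{remark}
The proof gives one more derivative than stated. The values of $\partial_th$ and $\nabla_\Sigma h$ at $(t_0,x_0)$ are also bounded linear functionals on $\E_2$. Hence the differential of $\hat h\circ\Phi_\mu$ at $(t_0,x_0)$ is $C^k$ in $\mu$. The differential of $\Phi_\mu|_{J\times\Sigma}$ at that point is invertible and analytic in $\mu$. So the differential of $\hat h$ is $C^k$, and for finite $k$ the manifold $\cM$ is of class $C^{k+1}$.
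\end{remark}

\end{document}
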